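\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ort}{\operatorname{O}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal polynomials in characteristic two]{Minimal polynomials of unipotent elements in irreducible representations of simple algebraic groups in characteristic two}
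\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic $p>0$. Suprunenko found the minimal polynomials of unipotent elements in the irreducible representations of $G$ for elements of order $p$, and for elements of any order when $G$ is classical and $p$ is odd.

We solve this problem for $p=2$, for groups of every type, all unipotent elements and all irreducible representations. In a non-trivial irreducible representation, a unipotent element has a Jordan block whose size is the order of the element, apart from an explicit list of exceptions. For each exception we give the size of the largest block. This completes the solution of the problem for the classical groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$ and $G$ is a simple algebraic group over $K$, which we may take to be simply connected. If $u \in G$ is unipotent and $M$ is a $G$-module, we write $d(u,M)$ for the size of the largest Jordan block of $u$ on $M$. Thus the minimal polynomial of $u$ on $M$ is $(t-1)^{d(u,M)}$, and $d(u,M)$ is at most the order of $u$.

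One would like to know the Jordan normal form of every unipotent element on every irreducible module. At present not even the dimensions of these modules are known in general. The following part of the question, an analogue for algebraic groups of the problem studied by Hall and Higman \cite{HH}, does not depend on knowing them.

\begin{prob}\label{prob}
Given a unipotent element $u \in G$ and an irreducible $G$-module $L$, what is $d(u,L)$?
\end{prob}

Most of what is known about Problem \ref{prob} is due to Suprunenko. She solved it for elements of order $p$ in \cite{Sup96}, and for all unipotent elements of the classical groups in odd characteristic in the memoir \cite{Sup09}. For the exceptional groups, Busel, Suprunenko and Testerman \cite{BST} settled a number of cases in good characteristic, and type $F_4$ in odd characteristic was finished in \cite{Sup22}.

For $p=2$ and elements of order greater than two, the only answers we know of concern particular modules, on which the whole Jordan normal form has been computed. These include the minimal and adjoint modules of the exceptional groups \cite{Law}, tensor products and exterior squares of natural modules \cite{Green,GL}, the module $L(\varpi_2)$ in type $C_\ell$ \cite{Kor20}, and the adjoint modules in type $C_\ell$ \cite{Kor23}. Here we treat all irreducible modules, for groups of all types.
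\begin{center}\emph{From now on $p=2$.}\end{center}

The answer depends on whether $L$ belongs to the following short list.

\begin{definition}\label{def:small}
An irreducible $G$-module is \emph{small} if its highest weight is $2^j\varpi$, where $j \geq 0$ and $\varpi$ is one of the following fundamental weights.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
$A_\ell$ & $B_\ell$, $C_\ell$ & $D_\ell$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ \\ \hline
$\varpi_1,\ldots,\varpi_\ell$ & $\varpi_1,\varpi_\ell$ & $\varpi_1,\varpi_{\ell-1},\varpi_\ell$ & $\varpi_1$ & $\varpi_1,\varpi_4$ & $\varpi_1,\varpi_6$ & $\varpi_7$
\end{tabular}
\end{center}
There are no small modules in type $E_8$.
\end{definition}

Our main result is that on all other modules the minimal polynomial is as large as possible.

\begin{theorem}\label{thm:main}
Let $u \in G$ be unipotent of order $q$, and let $L$ be an irreducible $G$-module which is neither trivial nor small. Then $d(u,L)=q$.
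\end{theorem}

For $G$ classical we put $V=L(\varpi_1)$, so $\dim V=2\ell$ in type $B_\ell$. The \emph{Jordan type} of $u$ is the list of its block sizes on $V$. Exponents denote multiplicities, and the exponent $*$ stands for any multiplicity, including zero.

\begin{theorem}\label{thm:small}
Let $u \in G$ be unipotent of order $q$, and let $L=L(2^j\varpi)$ be small, with $\varpi$ as in Definition \ref{def:small}. If $(G,\varpi,u)$ occurs in Table \ref{table}, then $d(u,L)$ is as given there. In all other cases $d(u,L)=q$.
\end{theorem}

\begin{table}[ht]
\centering\small
\caption{The cases with $d(u,L)<q$. Here $m$ is the size of the largest Jordan block of $u$ on $V$. Entries separated by semicolons correspond in order.}\label{table}
\begin{tabular}{llll}
\hline
$G$ & $\varpi$ & $u$ & $d(u,L)$ \\ \hline
$A_\ell$ & $\varpi_1,\varpi_\ell$ & $m<q$ & $m$ \\
$A_\ell$, $\ell\geq3$ & $\varpi_2,\varpi_{\ell-1}$ & one block of size $q/2+1$, & $q-1$ \\
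 & & all others of size $<q/2$ & \\
$A_\ell$ & $\varpi_k$, $3\leq k\leq \ell-2$ & $(3,1^*)$; $(5,1^*)$ & $3$; $7$ \\
$B_\ell,C_\ell,D_\ell$ & $\varpi_1$ & $m<q$ & $m$ \\
$B_\ell,C_\ell,D_\ell$ & $\varpi_\ell$, and also & $(3^2,1^*)$; $(5^2,1^*)$ & $3$; $7$ \\
 & $\varpi_{\ell-1}$ for $D_\ell$ & $(6,2^*,1^*)$; $(10,2^*,1^*)$ & $6$; $14$ \\ \hline
$G_2$ & $\varpi_1$ & $G_2(a_1)$; $G_2$ & $3$; $6$ \\
$F_4$ & $\varpi_4$ & $A_2$; $B_3$ & $3$; $6$ \\
$F_4$ & $\varpi_1$ & $\widetilde{A}_2$; $C_3$ & $3$; $6$ \\
$E_6$ & $\varpi_1,\varpi_6$ & $A_2$; $D_4$; $A_4$, $A_4A_1$; $E_6(a_1)$ & $3$; $6$; $7$; $13$ \\
$E_7$ & $\varpi_7$ & $A_2$; $D_4$, $D_4A_1$; $A_4$, $A_4A_1$, $A_4A_2$ & $3$; $6$; $7$ \\
 & & $E_6(a_1)$; $D_6$, $E_7(a_3)$; $E_7$ & $13$; $14$; $26$ \\ \hline
\end{tabular}
\end{table}

\begin{example}
A regular unipotent element of $\Sp_{10}(K)$ has order $16$. Its minimal polynomial has degree $10$ on the Frobenius twists of the natural module, degree $14$ on those of the spin module, and degree $16$ on every other non-trivial irreducible module.
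\end{example}

Together with \cite{Sup09}, the two theorems solve Problem \ref{prob} for the classical groups in every characteristic. What remains open concerns only exceptional groups in odd characteristic, which we do not consider. We record two consequences.

\begin{corollary}\label{cor:HH}
Let $u \in G$ be unipotent of order $q$ and let $L$ be a non-trivial irreducible $G$-module. If $G$ is classical, assume that $L$ is not a Frobenius twist of $V$ or $V^*$. Then $d(u,L) \geq 3q/4$. Moreover $d(u,L)\geq q-2$, unless $L$ is small, $G$ is of type $E_6$ or $E_7$, and $u$ lies in the class $E_6(a_1)$ or $E_7$. In type $E_8$ we always have $d(u,L)=q$.
\end{corollary}

\begin{corollary}\label{cor:finite}
Let $\sigma$ be a Steinberg endomorphism of $G$, let $u$ be a $2$-element of the finite group $G^\sigma$, and let $L$ be a non-trivial irreducible $K[G^\sigma]$-module. Then the degree of the minimal polynomial of $u$ on $L$ is the order of $u$, unless $L$ is the restriction of a small module and $u$ is listed for that module in Table \ref{table}.
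\end{corollary}

The proof of Theorem \ref{thm:main} is by induction on the rank. Degenerating $u$ without changing its order, we reduce the problem in types $A$ to $E$ to two infinite families of elements and two further classes, which we call critical. Outside type $C_2$, the involution $z \in \langle u\rangle$ is then a root element $x_\theta(c)$. The key step is Lemma \ref{lemma:odd}. It produces a block of size $q$ for $u$ from a block of size $q/2$ for a Levi projection of $u$, on the sum of the weight spaces that are odd on $\theta^\vee$. This turns the problem into a question about the \emph{set} of weights of $L$. Reducing to regular elements of subgroups and analysing $u$ through its power of order $p$ are ideas of Suprunenko \cite{Sup09}. Projection to Levi factors is used in a similar way by Testerman and Zalesski \cite{TZ}.

Section \ref{sec:notation} fixes notation and states the known results that we need, and Section \ref{sec:prelim} contains general lemmas on Jordan blocks. Exterior powers and spin modules are treated in Section \ref{sec:small}. The reduction to critical elements is made in Section \ref{sec:reduction}, and these elements are studied in Section \ref{sec:critical}. In Section \ref{sec:final} we prove the results stated above.

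\section{Notation and terminology}\label{sec:notation}

\subsection{Algebraic groups}\label{sub:groups}
We fix a maximal torus of $G$ and a base $\alpha_1,\ldots,\alpha_\ell$ of the root system, in the Bourbaki labelling. The Weyl group is $W$, the root subgroups are $U_\alpha=\{x_\alpha(t) : t\in K\}$, and $U$ is generated by the $U_\alpha$ with $\alpha>0$. All $G$-modules are rational and finite-dimensional, and $L(\lambda)$ is the irreducible one of highest weight $\lambda$. In types $A_\ell$ and $C_\ell$ we write weights in the usual coordinates, so that $\varpi_k=\varepsilon_1+\cdots+\varepsilon_k=(1^k,0,\ldots,0)$.

A dominant weight $\lambda$ is \emph{restricted} if $\pair{\lambda}{\alpha_i}\leq 1$ for all $i$. We call $L(\lambda)$ \emph{basic} if $\lambda\neq0$ is restricted and, in types $B_\ell$, $C_\ell$, $F_4$, supported on simple roots of a single length. We use the following results.

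\begin{enumerate}[\normalfont (G1)]
\item A non-trivial irreducible module is either a Frobenius twist of a basic module, or a tensor product of two non-trivial irreducible modules \cite[Theorems 1.1 and 11.1]{Ste63}.
\item There is a bijective isogeny $B_\ell\to C_\ell$ under which $L(\lambda)$ pulls back to $L(\lambda)$ if $\pair{\lambda}{\alpha_\ell}=0$, and $L(\varpi_\ell)$ pulls back to $L(2\varpi_\ell)$. There is a bijective isogeny $\tau$ of $F_4$ under which $L(a\varpi_3+b\varpi_4)$ pulls back to $L(b\varpi_1+a\varpi_2)$ \cite[\S 11]{Ste63}.
\item If $G$ is simply laced and $\lambda$ is restricted, then $L(\lambda)$ has the same set of weights as the Weyl module \cite{Premet}. In particular, if $\mu$ is a weight of $L(\lambda)$ and $\pair{\mu}{\alpha}>0$ for a root $\alpha$, then $\mu-\alpha$ is a weight of $L(\lambda)$.
\item For a standard Levi subgroup with root lattice $\Lambda$, the weight spaces of $L(\lambda)$ with weights in $\lambda+\Lambda$ form the irreducible module of highest weight $\lambda$ for that subgroup \cite[II.2.11]{Jantzen}.
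\item The Steinberg module $L(\varpi_1+\cdots+\varpi_\ell)$ is projective for $G(\mathbb{F}_2)$ \cite[\S 8]{Ste63}.
\end{enumerate}

\subsection{Unipotent elements}\label{sub:unip}
Unless we say otherwise, $u \neq 1$ is unipotent of order $q=2r$, and $z=u^r$. Thus $z-1=(u-1)^r$ on any module. We write $K[u]$ for the group algebra of $\langle u\rangle$, and $V_a$ for its indecomposable module of dimension $a\leq q$. We say that $u$ is \emph{full} on $M$ if $d(u,M)=q$. Since $z$ acts non-trivially on each non-trivial irreducible $G$-module, involutions are full on all such modules.

We say that $u$ \emph{dominates} $u'$ if $u'$ lies in the closure of the conjugacy class of $u$. If $u$ lies in a parabolic subgroup, then it dominates its projection to a Levi factor, and also each component of that projection in a simple factor. An element is \emph{distinguished} if it lies in no proper Levi subgroup.

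For $u\in\Sp(V)$ or $u \in \Ort(V)$ with $\dim V$ even, we need the following facts from \cite{Hesselink} and \cite[Chapter 6]{LS}.

\begin{enumerate}[\normalfont (U1)]
\item The space $V$ is an orthogonal sum of $K[u]$-modules of two kinds. The module $W(m)\cong V_m\oplus V_m$ is a sum of two totally singular submodules. The module $V(2m)\cong V_{2m}$ carries an invariant quadratic form, and $u$ acts on it as an element of $\Ort_{2m}\setminus\SO_{2m}$.
\item A distinguished element has no summand $W(m)$. An element of $\SO(V)$ has an even number of Jordan blocks. Its $\SO(V)$-class is stable under $\Ort(V)$, unless all summands are of the form $W(m)$ with $m$ even.
\item The restriction of $V(2m)$ to $\langle u^2\rangle$ is $V(m)\perp V(m)$ for $m$ even, and $W(m)$ for $m$ odd (see also \cite[Lemma 6.13]{Kor20}).
\end{enumerate}

For the exceptional groups, the distinguished classes are listed in \cite[Chapter 22]{LS}, their orders in \cite{Law}, and the closure order in \cite[Chapter IV]{Spa}. From these tables we take the following.

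\begin{enumerate}[\normalfont (U1)]
\setcounter{enumi}{3}
\item In types $E_6$, $E_7$, $E_8$, a distinguished element has order $8$, $16$ or $32$. It dominates the class $A_4$, $E_6(a_1)$ or $E_7$ respectively, and this class has the same order.
\item In type $F_4$, a distinguished element is regular of order $16$, or has order $8$ and dominates $B_3$, or has order $4$ and dominates $A_2$ or $\widetilde{A}_2$. Again the smaller class has the same order.
\end{enumerate}

In (U4), the distinguished classes of order $32$ are $E_7$, $E_8$, $E_8(a_1)$, $E_8(a_2)$, $E_8(a_3)$. Those of order $8$ are $E_6(a_3)$, $E_7(a_4)$, $E_7(a_5)$, $E_8(a_7)$, $(D_5A_2)_2$.

\section{Lemmas on Jordan blocks}\label{sec:prelim}

The first lemma will often be used without reference.

\begin{lemma}\label{lemma:basic}
Let $M$ be a $G$-module.
\begin{enumerate}[\normalfont (i)]
\item The Jordan blocks of $u$ are the same on $M$, on $M^*$, and on any Frobenius twist of $M$.
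\item If $M'$ is a $K[u]$-subquotient of $M$, then $d(u,M')\leq d(u,M)$.
\item If $u$ dominates $u'$, then $d(u',M)\leq d(u,M)$.
\item If $z$ acts non-trivially on $M$, then $d(u,M)=r+d(u,(z-1)M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claims (i) and (ii) are clear. Claim (iii) holds because $(x-1)^dM=0$ is a closed condition on $x \in G$, and (iv) holds because $z-1=(u-1)^r$.
\end{proof}

\begin{lemma}[{\cite{Green}, \cite[Theorem 2]{GL}}]\label{lemma:tensor}
Let $1 \leq a,b\leq q$.
\begin{enumerate}[\normalfont (i)]
\item If $a+b>q$, then $V_a\otimes V_b$ has at least $a+b-q$ blocks of size $q$. In particular, if $z$ acts non-trivially on $M$ and on $M'$, then $u$ is full on $M\otimes M'$.
\item A block of size $a\leq r$ for $\langle u^2\rangle$ induces to $V_{2a}$. Consequently $V_a\otimes V_2\cong V_a\oplus V_a$ for even $a$.
\item If $a>r$, then $\wedge^2(V_a)\cong\wedge^2(V_{q-a})\oplus V_q^{a-r-1}\oplus V_{3r-a}$.
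\end{enumerate}
\end{lemma}

\begin{lemma}\label{lemma:count}
Let $L$ be a composition factor of a $G$-module $M$, and suppose that $u$ is not full on $L$. Then the number of blocks of size $q$ on $M$ is at most the total number of Jordan blocks of $u$ on the remaining factors of a composition series.
\end{lemma}

\begin{proof}
Put $X=u-1$, and write $n(M)=\dim M^u=\dim M/XM$ for the number of Jordan blocks. This function is subadditive in short exact sequences. Choose submodules $M_2\subset M_1$ with $M_1/M_2\cong L$. Then $X^{q-1}M_1\subseteq M_2^u$, and $X^{q-1}M/X^{q-1}M_1$ is a quotient of $M/(M_1+XM)$. Hence $\dim X^{q-1}M\leq n(M_2)+n(M/M_1)$.
\end{proof}

\begin{lemma}\label{lemma:form}
Suppose that $u$ preserves an alternating bilinear form $b$ on $M$. If $b(zv,v)\neq0$ for some $v \in M$, then $u$ is full on $M$.
\end{lemma}

\begin{proof}
If $g$ preserves $b$ and $w=(g-1)v$, then expanding gives $b(gw,w)=b(g^2v,v)$. Apply this with $g=u^{r/2},\ldots,u^2,u$ in turn, and put $X=u-1$. Since the adjoint of $X$ is $u^{-1}X$, we get
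$$b(zv,v)=b(uX^{r-1}v,X^{r-1}v)=b(X^rv,X^{r-1}v)=b(u^{1-r}X^{q-1}v,v).$$
Therefore $X^{q-1}\neq0$.
\end{proof}

\begin{lemma}\label{lemma:free}
If $M\otimes M'$ is a free $K[u]$-module, then so is $M$ or $M'$.
\end{lemma}

\begin{proof}
A $K[u]$-module is free if and only if $z$ has no block of size one on it. If $z$ has such a block on both $M$ and $M'$, then it has one on $M\otimes M'$.
\end{proof}

\section{Exterior powers and spin modules}\label{sec:small}

\subsection{Exterior powers}

\begin{prop}\label{prop:wedge}
Let $u\in\SL(V)$ have order $q\geq4$, and let $2\leq k\leq n-2$, where $n=\dim V$. Then $u$ is full on $\wedge^k(V)$ except in the following cases, in which $d(u,\wedge^k(V))=q-1$.
\begin{enumerate}[\normalfont (a)]
\item $k\in\{2,n-2\}$, one block of $u$ has size $r+1$, and all others have size less than $r$.
\item $u$ has Jordan type $(3,1^*)$ or $(5,1^*)$.
\end{enumerate}
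\end{prop}

\begin{proof}
Suppose first that $\rank(z-1)\geq2$. Then $V$ has a subquotient $Y$ isomorphic to $V_{r+1}\oplus V_{r+1}$ or to $V_{r+2}$. Put $j=\min(k,\dim Y-2)$. We have $j\geq2$ and $0\leq k-j\leq n-\dim Y$, so $\wedge^j(Y)$ is a subquotient of $\wedge^k(V)$. We show that $u$ is full on $\wedge^j(Y)$.

If $Y=V_{r+1}\oplus V_{r+1}$, then $\wedge^j(Y)$ has a summand $\wedge^a(V_{r+1})\otimes\wedge^b(V_{r+1})$ with $1\leq a,b\leq r$, and Lemma \ref{lemma:tensor} (i) applies. Let $Y=V_{r+2}$. For $j=2$, and by duality for $j=r$, we use Lemma \ref{lemma:tensor} (iii). For $3\leq j\leq r-1$, write $j=a+b$ with $1\leq a<b\leq r/2$. The module $Y$ is induced from a block $Y_0$ of size $r/2+1$ for $\langle u^2\rangle$. So $\wedge^j(Y)$ has a summand induced from $\wedge^a(Y_0)\otimes\wedge^b(Y_0)$. On this tensor product $u^2$ has a block of size $r$, by Lemma \ref{lemma:tensor} (i). It induces to $V_q$.

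Now suppose that $\rank(z-1)=1$, so one block of $u$ has size $r+1$ and the others have size at most $r$. The blocks on $V'=\Ker(z-1)/\Img(z-1)$ are obtained by replacing $r+1$ with $r-1$. As $z$ is a transvection, $(z-1)\wedge^k(V)\cong\wedge^{k-1}(V')$. Thus
$$d(u,\wedge^k(V))=r+d(u,\wedge^{k-1}(V')).$$
For $k\in\{2,n-2\}$ the last term is $d(u,V')$, which gives (a). For $r=2$ it is $1$ if $u$ is trivial on $V'$ and $2$ otherwise, which gives the type $(3,1^*)$.

Finally let $r\geq4$ and $3\leq k\leq n-3$, and use induction on $n$. The image of $u$ in $\SL(V')$ has order $r$. If it is not full on $\wedge^{k-1}(V')$, then its largest block has size $r/2+1$, so $r-1\leq r/2+1$ and $r=4$. In that case the image fails to be full exactly when it has type $(3,1^*)$. Then $u$ has type $(5,1^*)$ and $d(u,\wedge^k(V))=4+3=7$.
\end{proof}

\subsection{Spin modules}
Let $S=S(V)$ be the module $L(\varpi_\ell)$ for $\Sp(V)$, where $\dim V=2\ell \geq 2$. Its weights are $(\pm1,\ldots,\pm1)$, each of multiplicity one. Comparing weights gives the following restrictions.
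\begin{itemize}
\item If $V=V'\perp V''$, then $S\cong S(V')\otimes S(V'')$ for $\Sp(V')\times\Sp(V'')$.
\item For the Levi subgroup $\SL(Y)$ with $\dim Y=\ell$, the module $S$ is the Frobenius twist of $\bigoplus_k\wedge^k(Y)$.
\item For $\SO(V)$ we have $S=S^+\oplus S^-$, where $S^\pm$ are the Frobenius twists of the half-spin modules. They are interchanged by $\Ort(V)\setminus\SO(V)$.
\end{itemize}

\begin{prop}\label{prop:spin}
Let $u\in\Sp(V)$ be unipotent. Then $u$ is full on $S$ unless its Jordan type is $(3^2,1^*)$, $(5^2,1^*)$, $(6,2^*,1^*)$ or $(10,2^*,1^*)$. In these cases $d(u,S)$ is $3$, $7$, $6$ or $14$ respectively. If $u\in\SO(V)$ and $\ell\geq4$, then $d(u,S^+)=d(u,S^-)=d(u,S)$.
\end{prop}

\begin{proof}
We may assume that $q\geq4$. If $V=W(m)$, then $d(u,S)=\max_k d(u,\wedge^k(V_m))$. This is $3$, $4$, $7$ for $m=3$, $4$, $5$. For $m\geq6$ it is $q$, by Proposition \ref{prop:wedge} with $k=3$.

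If $V=V(2m)$, then $u$ interchanges $S^+$ and $S^-$ by (U1), so $S$ is induced from $\langle u^2\rangle$. Hence all blocks on $S$ have even size, and $d(u,S)=2d(u^2,S)$. We now use (U3). For even $m$, the element $u^2$ is full on $S$ by Lemma \ref{lemma:tensor} (i). For odd $m$, the previous paragraph shows that $d(u,S)$ is $6$ if $m=3$, is $14$ if $m=5$, and is $q$ otherwise.

In general, write $V=V'\perp V''$, where $V'$ is a summand as in (U1) on which $u$ has order $q$. If $u$ is full on $S(V')$, then it is full on $S$. If $V'$ is $W(3)$ or $W(5)$, then $d(u,S(V'))=q-1$. By Lemma \ref{lemma:tensor} (i), $u$ is then full on $S$ unless it is trivial on $V''$, in which case $d(u,S)=q-1$. If $V'$ is $V(6)$ or $V(10)$, then $d(u,S(V'))=q-2$. Here $u$ is full on $S$ if $u^2$ is non-trivial on $V''$. Otherwise $d(u,S)=q-2$, by Lemma \ref{lemma:tensor} (ii). This proves the claims about $S$.

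Let $u\in\SO(V)$. If its class is stable under $\Ort(V)$, then $u$ has the same blocks on $S^+$ and $S^-$. If not, then by (U2) it lies in a Levi subgroup $\SL(Y)$ and has a block of size at least $r+2$ on $Y$. The modules $S^\pm$ are the twists of the even and odd parts of $\bigoplus_k \wedge^k(Y)$. By Proposition \ref{prop:wedge}, $u$ is full on $\wedge^2(Y)$, and also on $\wedge^3(Y)$ if $\ell\geq5$. If $\ell=4$, then $Y=V_4$ and $u$ is full on $Y$. So $u$ is full on both $S^+$ and $S^-$.
\end{proof}

\section{Reduction to critical elements}\label{sec:reduction}

In this section $G$ is not of type $F_4$ or $G_2$.

\begin{definition}
A weight $\mu$ is \emph{mixed} if there is a subsystem of type $A_2$, with base $\{\alpha,\beta\}$, such that $\pair{\mu}{\alpha}=\pair{\mu}{\beta}=1$. We then say that $\mu$ is mixed on this subsystem.
\end{definition}

\begin{lemma}\label{lemma:mixed}
\begin{enumerate}[\normalfont (i)]
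\item Trivial and small modules have no mixed weights.
\item Suppose that $G$ is simply laced or of type $C_\ell$, and that $L(\lambda)$ is basic and not small. Then for every subsystem of type $A_2$, some weight in $W\lambda$ is mixed on it.
\end{enumerate}
\end{lemma}

\begin{proof}
For a small module there is a constant $c$ such that $\pair{\mu}{\alpha}\in\{0,\pm c\}$ whenever $\mu$ is a weight and $\alpha$ lies in a subsystem of type $A_2$. A mixed weight takes both of the values $1$ and $2$. This gives (i).

In (ii), $W$ is transitive on the subsystems of type $A_2$, so it suffices to show that $\lambda$ is mixed. Suppose that $G$ is simply laced. Then $\lambda$ takes the value $1$ on some simple coroot. As $\lambda$ is not minuscule, it takes a value at least $2$ on the highest coroot. Pass from the first coroot to the second through positive coroots, adding one simple coroot at a time. Each step raises the value by $0$ or $1$, and the step from $1$ to $2$ provides $\alpha$ and $\beta$.

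In type $C_\ell$, the coordinates of $\lambda$ take every value from $0$ to $\lambda_1$, and $\lambda\neq0,\varpi_1$. So they include $2,1,0$ or $1,1,0$. In the second case a $W$-conjugate of $\lambda$ has coordinates $1,0,-1$. In both cases $\lambda$ is mixed.
\end{proof}

\begin{definition}
An element $u \in G$ of order $q=2r\geq4$ is \emph{critical} in the following cases.
\begin{itemize}
\item $G$ is of type $A_r$ or $C_{r/2+1}$, and $u$ is regular.
\item $G$ is of type $E_6$, and $u$ lies in the subregular class $E_6(a_1)$. Here $r=8$.
\item $G$ is of type $E_7$, and $u$ is regular. Here $r=16$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemma:reduction}
Suppose that $G$ is simply laced or of type $C_\ell$, and that $u$ has order $q\geq4$. Then one of the following holds.
\begin{enumerate}[\normalfont (i)]
\item $u$ dominates an element of order $q$ in a simple factor of a proper Levi subgroup.
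\item $G$ is of type $D_\ell$ and $u$ fixes a non-singular vector of $V$. Thus $u$ lies in a subgroup of type $B_{\ell-1}$.
\item $u$ dominates a critical element of order $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails. Then $u$ is distinguished. In types $E_\ell$, (iii) follows from (U4). In type $A_\ell$ the element $u$ is regular, and its projection to $A_{\ell-1}$ has order less than $q$. So $\ell=r$.

In types $C_\ell$ and $D_\ell$ all blocks of $u$ on $V$ have even size, by (U2). Assume that (ii) fails too. Then for each non-zero $v\in V^u$ the stabilizer of $\langle v\rangle$ is a proper parabolic subgroup. Since (i) fails, $z$ acts trivially on $v^\perp/\langle v\rangle$. Hence $(z-1)v^\perp\subseteq\langle v\rangle$ and $\rank(z-1)\leq2$. We also have $v\in\Img(z-1)$. This is clear if $(z-1)v^\perp\neq0$, and otherwise $\Img(z-1)=\Ker(z-1)^\perp=\langle v\rangle$.

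Thus $V^u\subseteq\Img(z-1)$, which means that every block has size greater than $r$, and so at least $r+2$. As $\rank(z-1)\leq2$, we conclude that $V\cong V_{r+2}$. By (U2) the group $G$ is of type $C_{r/2+1}$, and $u$ is critical.
\end{proof}

\section{Critical elements}\label{sec:critical}

Throughout this section $u\in G$ is critical, and \emph{we assume that Theorem \ref{thm:main} holds for the groups of types $A$ to $E$ of rank less than $\ell$}. We will show that $u$ is full on every basic module $L=L(\lambda)$ which is not small. There are no such modules in type $C_2$, so we exclude this type.

\subsection{The odd part of a module}
Let $\theta$ be the highest root if $G$ is simply laced, and let $\theta=\varepsilon_1+\varepsilon_2$ be the highest short root in type $C_\ell$. Let $H$ be generated by the $U_\alpha$ with $\alpha$ orthogonal to $\theta$. This is the derived group of the Levi subgroup centralizing $\theta^\vee$.

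The group $H$ centralizes $U_\theta$ and $U_{-\theta}$. Indeed, for $\alpha$ orthogonal to $\theta$, the sum $\alpha\pm\theta$ is a root only in type $C_\ell$ with $\alpha=\pm(\varepsilon_1-\varepsilon_2)$, and there the commutator coefficient is $\pm2=0$. For $u\in U$, let $\bar u\in H$ be the projection of $u$.

\begin{lemma}\label{lemma:structure}
After conjugation we may assume that $u\in U$ and $z\in U_\theta$. If $G$ is not of type $A_2$ or $C_3$, we may also assume that $H$ has a simple factor $H_0$ in which the component $u_0$ of $\bar u$ has order $r$, as follows.
\begin{center}
\begin{tabular}{l|cccc}
$G$ & $A_r$ & $C_{r/2+1}$ & $E_6$ & $E_7$\\ \hline
$H_0$ & $A_{r-2}$ & $C_{r/2-1}$ & $A_5$ & $D_6$\\
Jordan type of $u_0$ & $(r-1)$ & $(r-2)$ & $(5,1)$ & $(10,2)$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
If $u\in U$ is regular, then $\bar u$ is regular in $H$. This gives the table except for $E_6$. In type $A_r$ it is clear that $z\in U_\theta$. In type $C_{r/2+1}$, the image of $z-1=(u-1)^r$ on $V$ is the two-dimensional member of the flag fixed by $U$, so $z\in U_{2\varepsilon_1}U_\theta U_{2\varepsilon_2}$. Since $r+2<q$, Lemma \ref{lemma:form} gives $b(zv,v)=0$ for all $v\in V$, where $b$ is the symplectic form. So the two long root components of $z$ are trivial.

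For the other cases, let $R$ be the unipotent radical of a standard parabolic subgroup. The level of a root is the sum of its coefficients on the simple roots outside the Levi factor. Let $R_i$ be generated by the root subgroups of level at least $i$. Then $R_i/R_{2i}$ is elementary abelian, so $u\in R$ implies $z\in R_r$.

In type $E_7$ take $R=U$. Then $z\in R_{16}=U_{\theta-\alpha_1}U_\theta$. Since $z$ commutes with $u$, whose $\alpha_1$-component is non-trivial, we get $z\in U_\theta$.

In type $E_6$ take the parabolic subgroup whose Levi factor has roots $\pm\alpha_4$. The subregular class meets $R$ in a dense set, and $R_8=U_\theta$. The projection of $R$ to $H$ is the unipotent radical of a minimal parabolic subgroup other than a Borel subgroup. So we can choose $u \in R$ with $\bar u$ subregular in $H$.
\end{proof}

For a $G$-module $M$, let $M_{\odd}$ be the sum of the weight spaces $M_\mu$ with $\pair{\mu}{\theta}$ odd. It is an $H$-module, and $M\mapsto M_{\odd}$ is exact.

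\begin{lemma}\label{lemma:odd}
If $d(\bar u,M_{\odd})\geq r$, then $u$ is full on $M$.
\end{lemma}

\begin{proof}
Write $z=x_\theta(c)$ with $c\neq0$. Let $e$ and $f$ denote the actions on $M$ of the Chevalley basis elements for $\theta$ and $-\theta$. Suppose that $u$ is not full, so that $(u-1)^{r-1}(z-1)=0$ on $M$.

Conjugate this identity by $\theta^\vee(t)$. The conjugate of $u$ is a polynomial in $t$ with constant term $\bar u$. The conjugate of $z-1$ is $ct^2e$ plus terms of higher degree. The coefficient of $t^2$ therefore gives
$$(\bar u-1)^{r-1}e=0.$$
Now $ef+fe$ acts on $M_\mu$ as the scalar $\pair{\mu}{\theta}$, so it is the identity on $M_{\odd}$. Since $f$ commutes with $\bar u$, on $M_{\odd}$ we have
$$(\bar u-1)^{r-1}=(\bar u-1)^{r-1}ef+f(\bar u-1)^{r-1}e=0. \qedhere$$
\end{proof}

\begin{corollary}\label{cor:odd}
Suppose that $G$ is not of type $A_2$ or $C_3$. Then $u$ is full on $L$ in each of the following cases.
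\begin{enumerate}[\normalfont (i)]
\item $u_0$ is full on $L_{\odd}$.
\item $L$ has a weight $\mu$ with $\pair{\mu}{\theta}$ odd, whose restriction to $H_0$ is not a weight of a trivial or small $H_0$-module.
\item $G$ is simply laced, and $L$ has a weight which is mixed on a subsystem of type $A_2$ and takes an odd value on a coroot orthogonal to that subsystem.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) follows from Lemma \ref{lemma:odd}, since $\bar u$ dominates $u_0$ in $H$. In case (ii), $L_{\odd}$ has an $H_0$-composition factor which is neither trivial nor small. By our assumption $u_0$ is full on it, so (i) holds. In case (iii), use $W$ to move the coroot to $\theta^\vee$. The subsystem then lies in $H=H_0$, and (ii) holds by Lemma \ref{lemma:mixed} (i).
\end{proof}

\begin{lemma}\label{lemma:theta}
The element $u$ is full on $L(\theta)$.
\end{lemma}

\begin{proof}
The module $L(\theta)$ is self-dual, so it has a non-degenerate invariant symmetric form $b$. The vectors with $b(v,v)=0$ form a submodule of codimension at most one, so $b$ is alternating. Let $v \neq 0$ have weight $-\theta$. The component of $zv=x_\theta(c)v$ of weight $\theta$ is non-zero. Hence $b(zv,v)\neq0$, and Lemma \ref{lemma:form} applies.
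\end{proof}

From now on we assume that $\lambda\neq\theta$. This leaves nothing to prove in type $A_2$.

\subsection{Types $E_6$ and $E_7$}

\begin{prop}\label{prop:E}
In types $E_6$ and $E_7$, the element $u$ is full on $L$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:mixed}, $\lambda$ is mixed on a subsystem with base $\{\alpha,\beta\}$. The weight $\lambda-\alpha-\beta$ is orthogonal to $\alpha$ and $\beta$. It is non-zero, because $\theta$ is the only dominant root.

The roots orthogonal to $\alpha$ and $\beta$ form a system $\Psi$ of type $A_2A_2$ in $E_6$, and of type $A_5$ in $E_7$. In both cases $\Psi$ spans the orthogonal complement of $\{\alpha,\beta\}$. So there is $\delta\in\Psi$ with $\pair{\lambda}{\delta}>0$, and $\lambda-\delta$ is a weight of $L$ by (G3). Choose $\gamma\in\Psi$ with $\pair{\delta}{\gamma}=-1$. Both $\lambda$ and $\lambda-\delta$ are mixed on our subsystem, and one of them is odd on $\gamma^\vee$. Now apply Corollary \ref{cor:odd} (iii).
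\end{proof}

\subsection{Type $A_r$}

\begin{prop}\label{prop:A}
In type $A_r$ with $r\geq4$, the element $u$ is full on $L$.
\end{prop}

\begin{proof}
Normalize the $r+1$ coordinates of $\lambda$ so that the last one is $0$. They take every value from $0$ to $\lambda_1$, and $\lambda_1\geq2$. By Corollary \ref{cor:odd} (iii), it is enough to find a weight of $L$ in which three coordinates are consecutive integers and two further coordinates have different parity.

If $\lambda_1\geq3$, then $\lambda$ has coordinates $3,2,1,0$ and some further coordinate $x$. One of the pairs $(3,x)$ and $(0,x)$ has different parities, so $\lambda$ itself will do.

Let $\lambda_1=2$, and set aside three coordinates $2,1,0$. Since $\lambda\neq\theta$, the other $r-2$ coordinates are not all equal to $1$. So we are done if one of them is $1$. If they include both $2$ and $0$, then by (G3) we may replace this pair by $1,1$, and we are done provided that $r-2\geq3$. Up to duality two cases remain.

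\medskip
\noindent\emph{Case 1: $\lambda=\varpi_1+\varpi_2$.}
The composite of the natural maps $\wedge^3(V)\to V\otimes\wedge^2(V)\to\wedge^3(V)$ is multiplication by $3$, so $\wedge^3(V)$ is a direct summand. The dominant weights of a complement are $\lambda$ and $\varpi_3$, with multiplicities $1$ and $2$. These are also their multiplicities in $L$, by (G4) and the irreducibility of the adjoint module of $\SL_3$. Hence
$$V\otimes\wedge^2(V)\cong L\oplus\wedge^3(V).$$
Write $V=V_{\odd}\oplus V'$, where $V'$ is the natural module for $H_0$ and $H_0$ is trivial on $V_{\odd}$. As an $H_0$-module, $(V\otimes\wedge^2(V))_{\odd}$ has a direct summand $\wedge^3(V)_{\odd}\oplus(V'\otimes V')$. By the Krull--Schmidt theorem, $V'\otimes V'$ is a summand of $L_{\odd}$. Now $u_0$ is full on $V'\otimes V'$ by Lemma \ref{lemma:tensor} (i), and Corollary \ref{cor:odd} (i) applies.

\medskip
\noindent\emph{Case 2: $r=4$ and $\lambda=\varpi_2+\varpi_3$.}
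Let $M=\wedge^2(V)\otimes\wedge^3(V)$. By Lemma \ref{lemma:tensor}, both factors are isomorphic to $V_7\oplus V_3$, and $u$ has at least $6+2+2=10$ blocks of size $8$ on $M$. The composition factors of $M$ are $L$, once, and copies of $L(\theta)$ and $K$.

Since $V\otimes V^*\cong K\oplus L(\theta)$ has five Jordan blocks, $L(\theta)$ has four. So on both $K$ and $L(\theta)$ the number of blocks equals the multiplicity of the zero weight. The zero weight has multiplicity $10$ in $M$, and occurs in $L$ by (G3). Thus the factors other than $L$ have at most $9$ blocks in total, and $u$ is full on $L$ by Lemma \ref{lemma:count}.
\end{proof}

\subsection{Type $C_{r/2+1}$}

\begin{prop}\label{prop:C}
In type $C_\ell$ with $\ell=r/2+1\geq3$, the element $u$ is full on $L$.
\end{prop}

\begin{proof}
If $\ell=3$, then $\lambda=\varpi_1+\varpi_2$, and $L\otimes S$ is the Steinberg module. The regular class meets $G(\mathbb{F}_2)$, so this module is free over $K[u]$ by (G5). The module $S$ is not free, by Proposition \ref{prop:spin}. So $L$ is free, by Lemma \ref{lemma:free}.

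Now let $r\geq8$, so $\ell\geq5$. Call a sequence \emph{plain} if it has at most one non-zero entry, or if all its entries have the same absolute value. All weights of trivial and small $H_0$-modules are plain. By Corollary \ref{cor:odd} (ii), it is enough to find a weight of $L$ from which we can delete two coordinates of different parity and be left with a sequence that is not plain.

The coordinates of $\lambda$ take every value from $0$ to $\lambda_1$. Delete a $1$ and a $0$. Since $\lambda\neq\varpi_1,\theta$, the result is plain only if $\lambda$ is one of
$$(2,1,0^{\ell-2}),\qquad(2^{\ell-2},1,0),\qquad(1^{\ell-1},0).$$
In the first two cases we may replace $2,1,0$ by $1,1,1$ and still have a weight of $L$, by (G4) for a Levi subgroup of type $A_2$. From $(1^3,0^{\ell-3})$ we delete $1,0$, and from $(2^{\ell-3},1^3)$ we delete $2,1$. Neither result is plain.

It remains to consider $\lambda=\varpi_{\ell-1}$. Here $L_{\odd}$ has an $H_0$-composition factor with $(1^{\ell-2})$ as a weight. This factor is either the spin module, or neither trivial nor small. If $r\geq16$, then $u_0$ has Jordan type $(r-2)$ with $r-2\geq14$. So $u_0$ is full on the factor, by Proposition \ref{prop:spin} or by our assumption, and Corollary \ref{cor:odd} (i) applies.

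Let $r=8$, so $\dim V=10$ and $\lambda=\varpi_4$. Let $\omega\in\wedge^2(V)$ be the invariant bivector and let $\partial$ be contraction with the symplectic form. Then $\wedge^2(V)=K\omega\oplus\Ker\partial$ with $\Ker\partial\cong L(\varpi_2)$. For $x\in\Ker\partial$ we have $\partial(\omega\wedge x)=3x=x$. Hence
$$\wedge^4(V)\cong L(\varpi_2)\oplus M$$
for some module $M$. The weight $\varpi_2$ has multiplicity $3$ in $\wedge^4(V)$. It has multiplicity $2$ in $L$, by (G4) applied to the $14$-dimensional irreducible module $L(\varpi_2)$ of the Levi subgroup $C_3$. So the composition factors of $M$ are $L$ and trivial modules, and $M_{\odd}\cong L_{\odd}$.

Write $V=A\perp V'$, where $A=V_{\odd}$ and $H_0=\Sp(V')$. Then
$$\wedge^4(V)_{\odd}=(A\otimes\wedge^3(V'))\oplus(\wedge^3(A)\otimes V'),\qquad L(\varpi_2)_{\odd}\cong A\otimes V'.$$
As $H_0$ is trivial on $A$, it follows that $\wedge^3(V')$ is an $H_0$-summand of $L_{\odd}$. The element $u_0$ has Jordan type $(6)$, so it is full on $\wedge^3(V')$ by Proposition \ref{prop:wedge}. Again Corollary \ref{cor:odd} (i) applies.
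\end{proof}

\section{Proofs of main results}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $q\geq4$. By (G1) and Lemma \ref{lemma:tensor} (i), we may also assume that $L=L(\lambda)$ is basic and not small.

\medskip
\noindent\emph{Types $A$ to $E$.}
We use induction on $\ell$. By (G2), type $B_\ell$ follows from type $C_\ell$. For the other types we apply Lemma \ref{lemma:reduction}, and by Lemma \ref{lemma:basic} (iii) we may replace $u$ with the element given there. If $u$ is critical, then it is full on $L$ by Lemma \ref{lemma:theta} and Propositions \ref{prop:E}, \ref{prop:A} and \ref{prop:C}.

Otherwise $u$ lies in a simple subgroup $G'$ of smaller rank, which is a simple factor of a Levi subgroup or is $B_{\ell-1}<D_\ell$. Since $q\geq4$, the rank of $G'$ is at least two. Suppose that $G'$ is not of type $C_2$. Then, after conjugation, it contains the root subgroups of $G$ for a subsystem of type $A_2$. By Lemma \ref{lemma:mixed}, $L$ has a $G'$-composition factor which is neither trivial nor small, and $u$ is full on this factor by induction.

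If $G'$ is of type $C_2$, then $u$ has Jordan type $(4)$ in $G'$. It is then full on every non-trivial irreducible $G'$-module, by Proposition \ref{prop:spin} and induction. So it is full on $L$.

\medskip
\noindent\emph{Type $G_2$.}
Every unipotent class meets $G(\mathbb{F}_2)$, so $u$ is full on $L(\varpi_1+\varpi_2)$ by (G5). The $14$-dimensional module $L(\varpi_2)$ is the restriction of the module $L(\varpi_2)$ of $\Sp_6 > G$, for which the theorem has been proved.

\medskip
\noindent\emph{Type $F_4$.}
Using the isogeny $\tau$ of (G2), we may assume that $\lambda$ is $\varpi_3$ or $\varpi_3+\varpi_4$.

Suppose first that $u$ is not regular. By (U5) we may assume that it lies in a simple factor of a proper Levi subgroup. Then it lies in a subsystem subgroup $G'$ of type $B_4$ or $C_4$. In both cases every weight of a small $G'$-module is a scalar multiple of a root of $G$. The dominant roots of $G$ are $\varpi_1$ and $\varpi_4$, so $\lambda$ is not such a multiple. Hence $L$ has a $G'$-composition factor which is neither trivial nor small, and $u$ is full on it.

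Now let $u$ be regular, so $q=16$. If $\lambda=\varpi_3+\varpi_4$, then the Steinberg module is the tensor product of $L$ with its pullback under $\tau$. Since $\tau$ preserves the regular class, $u$ has the same blocks on both factors. So $L$ is free over $K[u]$, by (G5) and Lemma \ref{lemma:free}.

For $\lambda=\varpi_3$, let $M=\wedge^2(L(\varpi_4))$. Its composition factors are $L$, once, and copies of $L(\varpi_1)$, $L(\varpi_4)$ and $K$. On each of the two $26$-dimensional modules $u$ has blocks of sizes $16$ and $10$ \cite{Law}, and the zero weight has multiplicity two. The zero weight has multiplicity $13$ in $M$. So the factors other than $L$ have at most $13$ blocks in total. On the other hand, $\wedge^2(V_{16})\oplus(V_{16}\otimes V_{10})$ is a $K[u]$-summand of $M$, and it has $7+10=17$ blocks of size $16$. By Lemma \ref{lemma:count}, $u$ is full on $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
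We may assume that $j=0$ and $q\geq4$. For $V$ and $V^*$ there is nothing to prove. The remaining small modules in type $A_\ell$ are covered by Proposition \ref{prop:wedge}. Those in types $B_\ell$, $C_\ell$ and $D_\ell$ are covered by Proposition \ref{prop:spin} and (G2).

In type $G_2$ the classes of order at least four are $G_2(a_1)$ and $G_2$, with blocks $(3^2)$ and $(6)$ on $L(\varpi_1)$. The blocks on the modules of dimensions $26$, $27$ and $56$ for $F_4$, $E_6$ and $E_7$ are tabulated in \cite{Law}. The remaining small modules are obtained from these by duality and by $\tau$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:HH} and \ref{cor:finite}]
Corollary \ref{cor:HH} follows from Theorems \ref{thm:main} and \ref{thm:small} by inspection of Table \ref{table}. For Corollary \ref{cor:finite}, we also use the fact that every irreducible $K[G^\sigma]$-module is the restriction of an irreducible $G$-module \cite[13.3]{Ste68}.
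\end{proof}

\end{document}
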